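\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Postcritical Dynamics on Non-Discrete Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
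Bishop, Lazebnik and Urba\'nski proved that every self-map of a discrete subset of a domain $D$ is, after a small perturbation, the postcritical dynamics of a holomorphic function. We remove the discreteness hypothesis. For an arbitrary countable set $S\subset D$, we give necessary and sufficient conditions for a self-map of $S$ to be realized in this way by a function on $D$ that is expanding on its postcritical set. For rational maps the only condition is that $S$ be a finite union of orbits. We also solve the corresponding problem for closed totally disconnected sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first fix some terminology. The spherical distance is denoted by $d$, spherical discs by $B(z,r)$, and the norm of a derivative in the spherical metric by $\|f'\|$. Let $D\subseteq\Chat$ be a domain. A family of subsets of $D$ is \emph{locally finite in $D$} if each compact subset of $D$ meets only finitely many of its members. A \emph{gauge} is a continuous function $D\to(0,\infty)$. For a holomorphic map $f:D\to\Chat$, the set $S(f)$ consists of the critical values and the \emph{asymptotic values}, the latter being the limits of $f$ along curves tending to $\partial D$. We write
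\[ P(f):=\{f^n(w): w\in S(f),\ n\geq0\}, \]
with no closure taken.

Which dynamical systems occur as $f:P(f)\to P(f)$? Bishop, Lazebnik and Urba\'nski \cite[Theorem A]{BLU} showed that if $S\subset D$ has at least three points and no accumulation point in $D$, then every map $h:S\to S$ occurs, for some $f$ without asymptotic values, after small perturbations of $S$ and of $D$. When $f$ has no asymptotic values, $P(f)$ is countable, but it need not be discrete. For a rational map, for example, it is discrete only if it is finite. Our first result treats all countable sets and all maps, continuous or not. We state it using the following notion.

\begin{definition}
Let $S\subset D$, let $h:S\to S$ be a map, and let $\eps$ be a gauge. An \emph{$\eps$-model} of $h$ consists of a non-constant holomorphic map $f:D\to\Chat$ without asymptotic values and an injection $\psi:S\to D$ such that
\[ f(\psi(s))=\psi(h(s))\quad\textrm{and}\quad d(\psi(s),s)<\eps(s)\quad\textrm{for all } s\in S. \]
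The model is \emph{expanding} if $\|f'\|\geq2$ on $\psi(S)$. It is \emph{topological} if $\psi$ is a homeomorphism onto its image.
\end{definition}

\begin{thmx}\label{A}
Let $D\subseteq\Chat$ be a domain, $S\subset D$ a countable set with $|S|\geq3$, and $h:S\to S$ a map. Then $h$ has, for every gauge $\eps$, an expanding $\eps$-model with $P(f)=\psi(S)$ if and only if the following hold:
\begin{itemize}
\item[(a)] $\sup_{t\in S}|h^{-1}(t)\cap K|<\infty$ for every compact $K\subset D$;
\item[(b)] there is a gauge $w$ with $\sum_O\prod_{s\in O}w(s)<\infty$, where $O$ runs over the cycles of $h$;
\item[(c)] if $D=\Chat$, then $S$ is a finite union of forward orbits.
\end{itemize}
Conditions \emph{(a)} and \emph{(c)} remain necessary when the word ``expanding'' is deleted.
\end{thmx}

Condition (b) holds whenever each compact subset of $D$ contains only finitely many cycles. For such $h$, the theorem therefore settles the problem without any assumption of expansion. On the sphere (c) implies (a) and (b), which gives:

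\begin{cor}
Let $S\subset\Chat$ have at least three points, and let $h:S\to S$ be any map. The following are equivalent:
\begin{enumerate}
\item for every $\eps>0$ there are a rational map $f$ and a bijection $\psi:S\to P(f)$, moving points less than $\eps$, with $f\circ\psi=\psi\circ h$;
\item $S$ is a finite union of forward orbits.
\end{enumerate}
\end{cor}

Once $S$ has accumulation points, it is a separate question whether the conjugacy can be a homeomorphism. By an \emph{embedding} we mean a homeomorphism onto the image.

\begin{thmx}\label{B}
Let $D$, $S$, $h$ be as in Theorem \ref{A}, and suppose that every periodic point of $h$ is isolated in $S$. Then $h$ has, for every gauge $\eps$, an expanding topological $\eps$-model with $P(f)=\psi(S)$ if and only if \emph{(b)} and \emph{(c)} hold together with
\begin{itemize}
\item[(a$'$)] $S$ has a cover by relatively open sets, locally finite in $D$, on each of which $h$ is an embedding.
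\end{itemize}
\end{thmx}

All of these hypotheses hold when $S$ is discrete in $D$. Thus Theorem \ref{B} contains \cite[Theorem A]{BLU}, and it leaves $D$ unperturbed. It also applies to maps with no expansion of their own. Any infinite forward orbit of any homeomorphism of $\Chat$, such as an irrational rotation, is topologically conjugate by a map close to the identity to the postcritical dynamics of a rational map. The same holds for $z\mapsto z+1$ on $\mathbb{Q}+i\mathbb{Q}$, with a function meromorphic in $\C$. In this last example the identity theorem shows that $S$ has to be perturbed.

Our third result prescribes the closure of $P(f)$, which may be uncountable. Call $h$ \emph{expansive} if there is a gauge $\kappa$ such that $s=t$ whenever $d(h^n(s),h^n(t))<\kappa(h^n(s))$ for all $n\geq0$.

\begin{thmx}\label{C}
Let $S$ be a totally disconnected, relatively closed subset of a domain $D\subseteq\Chat$ with $|S|\geq3$, and let $h:S\to S$ be continuous. The following are equivalent:
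\begin{enumerate}
\item for every gauge $\eps$, there is an expanding topological $\eps$-model of $h$ such that $P(f)\subset D$ and $\psi(S)$ is the closure of $P(f)$ in $D$;
\item $h$ is expansive and, if $D=\Chat$, some finite union of forward orbits is dense in $S$.
\end{enumerate}
\end{thmx}

For instance, every infinite one-sided subshift with a dense orbit, placed in the sphere by any embedding, is realized by a rational map after a small perturbation.

The theorem of \cite{BLU} was preceded by the case of finite sets in $\Chat$, due to DeMarco, Koch and McMullen \cite[Theorem 1.3]{DKM}, and by the case of discrete sets in $\C$, due to Bishop and Lazebnik \cite{BL}. Postcritical Cantor sets with prescribed ergodic properties have been constructed in the logistic family \cite{CR}, where their position is not prescribed.

Some questions are not settled here. We do not determine what replaces (b) for non-expanding models, nor which topological models exist when critical points or non-repelling cycles are accumulation points of $P(f)$. We also do not address the exact realization of finite algebraic sets \cite[Question 1.2]{DKM}.

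All three theorems are derived from one statement about symbolic codings.

\begin{definition}
Let $\cQ$ be a partition of $S$ that is locally finite in $D$. The \emph{cylinder} $\cQ_n(s)$ is the set of $t\in S$ such that $h^j(t)$ and $h^j(s)$ lie in the same piece of $\cQ$ for $0\leq j<n$. We say $\cQ$ is \emph{separating} if $\bigcap_n\cQ_n(s)=\{s\}$ for all $s$. We say $\cQ$ is a \emph{generator} if $h$ is continuous, the pieces are open in $S$, and the cylinders $\cQ_n(s)$ form a neighborhood base at each $s$.
\end{definition}

\begin{thmx}\label{D}
Let $S$ be any subset of a domain $D\subseteq\Chat$, and suppose that $h:S\to S$ has a separating partition. Let $E\subset S$ be a countable set with $|E|\geq3$, finite if $D=\Chat$. Then for every gauge $\eps$ there is an expanding $\eps$-model of $h$ with $S(f)=\psi(E)$. If $h$ has a generator, the model can be taken topological.
\end{thmx}

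The proof of Theorem \ref{D} borrows two ideas. One is to move critical values of a Belyi function quasiconformally and to locate them by a fixpoint theorem \cite{BL,BLU}. The other is to exhaust a given domain by triangulations that fail to be equilateral only on sets of small area \cite{BR,BLU}. Our construction of generators is in the spirit of Krieger's embedding theorem \cite{K}, although we do not use that theorem.

Section \ref{sketch} describes the arguments informally. Sections \ref{necessary}--\ref{deduction} derive Theorems \ref{A}--\ref{C} from Theorem \ref{D}. Sections \ref{model}--\ref{limit} prove Theorem \ref{D}; from the earlier sections they use only Remark \ref{elementary} and Notation \ref{small}.

\section{Sketch of the Proofs}\label{sketch}

In \cite{BLU} each point of $S$ is moved to a critical point of $f$, which is possible only for discrete $S$. We keep $\psi(S)$ away from the critical points, and treat a whole piece of a partition at once.

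Take a function $g$ with three critical values, built from a fine triangulation so that every small disc has a univalent inverse branch inside every triangle. To each piece $Q$ we assign a triangle near $Q$, and a branch $\iota_Q$ of $g^{-1}$ that is defined near $h(Q)$ and takes values in that triangle. There is an unknown $\xi_s$ near each $s\in S$. In other triangles we alter $g$ to create the critical values $\xi_e$, $e\in E$, and we let $\Phi_\xi$ be the quasiconformal map that restores holomorphy. Up to a M\"obius normalization, the equations to be solved are
\begin{equation}\label{want}
\xi_s=\Phi_\xi\circ\iota_Q(\xi_{h(s)})\qquad(s\in Q).
\end{equation}
The right side is holomorphic in $\xi$ and has small range, so it is a contraction by the Schwarz lemma. At the fixpoint, the orbit of $\xi_s$ visits the triangles in the order in which the orbit of $s$ visits the pieces. Hence $s\mapsto\xi_s$ is injective.

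The map $\Phi_\xi$ would in general change $D$. To prevent this we build the triangulation in stages. At each stage we solve a truncated form of (\ref{want}), and the solution tells us where to subdivide next.

It remains to find separating partitions and generators. Condition (b) says that there are enough words to give each cycle its own. Along infinite orbits we write labels $\pm1$, and we recognize a small neighborhood by the first time the sum of the labels becomes negative. Each new label occupies a set that orbits visit very rarely, so there is always room to continue.

\section{Necessary Conditions}\label{necessary}

\begin{rem}\label{elementary}
We use two elementary facts. First, a positive function on $S$ that is bounded away from zero on $S\cap K$, for each compact $K\subset D$, is larger on $S$ than some gauge.

Second, suppose a separable metric space has a base of clopen sets. Then for every countable open cover $(V_i)$ there is a partition into open sets $V_i'\subset V_i$. Indeed, cover the space by countably many clopen sets, each inside some $V_i$, make them disjoint, and group them. Countable metric spaces have such a base, as do locally compact totally disconnected ones and spaces with a generator.
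\end{rem}

\begin{notation}\label{small}
Let $r(z):=d(z,\Chat\setminus D)$, with $r\equiv\infty$ if $D=\Chat$. A gauge is \emph{small} if $\eps\leq r/2$. For an $\eps$-model with $\eps$ small we have $r/2\leq r\circ\psi\leq3r/2$. Hence a subset of $S$ is relatively compact in $D$ exactly when its $\psi$-image is, and $\psi^{-1}$ preserves local finiteness in $D$.
\end{notation}

\begin{prop}\label{nec}
Let $(f,\psi)$ be an $\eps$-model of $h$, with $\eps$ small.
\begin{enumerate}
\item Condition \emph{(a)} holds.
\item If the model is topological and $\psi(S)$ contains no critical point, then \emph{(a$'$)} holds.
\item If the model is expanding, then \emph{(b)} holds.
\item If the model is expanding and topological, and $S$ is closed in $D$, then $h$ is expansive.
\end{enumerate}
\end{prop}

\begin{proof}
A non-constant holomorphic map has bounded valence on compact sets, which gives (1). Each critical point has a punctured neighborhood that is a finite union of open sectors on which $f$ is injective. So the non-critical points have an open cover, locally finite in $D$, by sets on which $f$ is an embedding. Pulling it back by $\psi$ gives (2).

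Suppose the model is expanding. Then $\|f'\|\geq2$ on the closure of $\psi(S)$ in $D$. Cover this closure by open sets $U_1,U_2,\dots$, locally finite in $D$, on each of which $f$ multiplies distances by at least $3/2$. Put $V_i:=\psi^{-1}(U_i)$. Since $\Chat$ has finite diameter,
\begin{equation}\label{sep}
\textrm{if for each $n\geq0$ some $V_i$ contains both $h^n(s)$ and $h^n(t)$, then $s=t$.}
\end{equation}
Let $i(s)$ be the least $i$ with $s\in V_i$, and take a gauge with $w(s)\leq3^{-i(s)}$. By (\ref{sep}), a point $s$ of period $n$ is determined by the word $i(s),\dots,i(h^{n-1}(s))$. The sum in (b) is therefore at most $\sum_{n\geq1}(\sum_{i\geq1}3^{-i})^n=1$, proving (3).

In (4) the $V_i$ are open in $S$. Let $u(s)$ be the supremum of the radii $t\leq1$ for which $B(s,t)\cap S$ lies in a single $V_i$. This function is positive and continuous, so it is bounded away from zero on the compact sets $S\cap K$. By (\ref{sep}), any gauge $\kappa$ with $\kappa<u$ on $S$ shows that $h$ is expansive.
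\end{proof}

\section{Constructing a Generator}\label{generator}

In this Section the countable set $S\subset D$ carries either its spherical topology or the discrete topology. Condition (a$'$) and the words ``open'', ``isolated'' and ``generator'' refer to the chosen topology. Local finiteness in $D$ keeps its original meaning.

\begin{prop}\label{gen}
Suppose that $S$ is countable, that every periodic point is isolated, and that \emph{(a$'$)} and \emph{(b)} hold. Then $h$ has a generator.
\end{prop}

\begin{proof}
By (a$'$) and Remark \ref{elementary}, $h$ is continuous and there is an open partition $\cQ^0$, locally finite in $D$, on whose pieces $h$ is an embedding. Consequently
\begin{equation}\label{emb}
h^N\textrm{ is an embedding on }\cQ^0_N(x)\textrm{ for all $x\in S$ and $N\geq0$.}
\end{equation}
Multiply $w$ by a constant so that the sum in (b) is at most $1$. Put $\omega(s):=\lceil1/w(s)\rceil$ and $\omega(O):=\prod_{s\in O}\omega(s)$. Then $\omega$ is bounded on compact subsets of $D$, and
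\begin{equation}\label{kraft}
\sum_O\frac1{\omega(O)}\leq1.
\end{equation}

We will choose disjoint clopen sets $U_1,U_2,\dots$, called \emph{cells}, and integers $q_i$, such that
\begin{equation}\label{cell}
q_i\geq2^{i+2}\sup_{U_i}\log_2(2\omega)\quad\textrm{and}\quad h^j(U_i)\cap U_i=\emptyset\textrm{ for }0<j<q_i.
\end{equation}
By continuity of $h$, every sufficiently small clopen neighborhood of a non-periodic point can serve as $U_i$. Note that $\sum1/q_i\leq1/4$. Hence every orbit visits a finite union of cells with upper density at most $1/4$.

\medskip
\noindent\emph{Step 1: infinite orbits.} List the non-periodic points as $y_1,y_2,\dots$. Also list as $(x_k,V_k)$ the pairs in which $x_k$ has an infinite orbit and $V_k$ belongs to a fixed countable neighborhood base at $x_k$. If either list is finite or empty, the corresponding part of a stage below is skipped.

We construct increasing finite unions of cells $F_k$, a function $\ell:F_k\to\{\pm1\}$ constant on cells, increasing integers $\nu_k$, and clopen sets $W_k$. Start with $F_0=\emptyset$ and $\nu_0=0$.

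At stage $k$, consider the walk whose $j$th step, for $j\geq0$, is $-1$ if $h^j(x_k)\in F_{k-1}$ and $+1$ otherwise. It tends to $+\infty$, so it attains its minimum after some number $N_k\geq0$ of steps. Put $p_k:=h^{N_k}(x_k)$. For every $n\geq1$,
\begin{equation}\label{half}
\textrm{at least half of }p_k,h(p_k),\dots,h^{n-1}(p_k)\textrm{ lie outside }F_{k-1}.
\end{equation}
In particular $p_k\notin F_{k-1}$.

The points $h^j(p_k)$ are distinct, and those in $F_{k-1}$ already have a label. Give each of the others the provisional label $+1$ if $j<\nu_{k-1}$, and $-1$ if $j\geq\nu_{k-1}$. The sum of the first $n$ labels is non-negative for $n\leq\nu_{k-1}$, by (\ref{half}). It tends to $-\infty$, by the density bound. Let $\nu_k>\nu_{k-1}$ be the least $n$ for which it is negative.

Surround the points $h^j(p_k)\notin F_{k-1}$ with $j<\nu_k$ by separate new cells, and define $\ell$ on each to be the provisional label. Discard the other provisional labels. If $y_k$ is not yet covered, add a cell around it with $\ell=1$. This defines $F_k$. Using (\ref{emb}), choose a clopen neighborhood $W_k\subset F_k\setminus F_{k-1}$ of $p_k$ so small that $h^j(W_k)$ lies in a single cell for each $j<\nu_k$, and
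\begin{equation}\label{pull}
\cQ^0_{N_k}(x_k)\cap h^{-N_k}(W_k)\subset V_k.
\end{equation}
This completes stage $k$.

Let $F:=\bigcup F_k$ and $W:=\bigcup W_k$. Points outside $F$ are periodic, hence isolated; set $\ell=1$ there. Then $\ell$ is locally constant. So is the indicator function of $W$, because $W\cap F_k=W_1\cup\dots\cup W_k$. For $z\in W$, let $\nu(z)$ be the least $n$ with $\sum_{j<n}\ell(h^j(z))<0$. We have $\nu=\nu_k$ on $W_k$, and the $\nu_k$ are distinct. Therefore
\begin{equation}\label{decode}
W_k=\{z\in W:\nu(z)=\nu_k\}.
\end{equation}

\medskip
\noindent\emph{Step 2: cycles.} A cycle $O$ has at most $|O|/q_i$ points in $U_i$. By (\ref{cell}), $\prod_{s\in O\cap F}2\omega(s)\leq2^{|O|/4}$, and so
\begin{equation}\label{room}
\prod_{s\in O\setminus F}2\omega(s)>\omega(O)\geq1.
\end{equation}
In particular we may pick a point $p_O\in O\setminus F$. Let $W'$ be the set of these points.

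By (\ref{kraft}), the cycles can be listed as $O_1,O_2,\dots$ with $\omega(O_k)$ non-decreasing, and then $\omega(O_k)\geq k$. Put $\lambda=0$ on $F$. Treating the cycles in this order, choose integers $\lambda(s)\in\{1,\dots,2\omega(s)\}$ for $s\notin F$ so that the words
\[ \big(\lambda(p_O),\lambda(h(p_O)),\dots,\lambda(h^{|O|-1}(p_O))\big) \]
are distinct. This is possible, since by (\ref{room}) more than $k$ words are available for $O_k$. The function $\lambda$ and the indicator function of $W'$ are locally constant, and $\lambda$ is bounded on compact subsets of $D$.

\medskip
\noindent\emph{Step 3: the generator.} Refine $\cQ^0$ according to the values of $\ell$ and $\lambda$ and according to membership in $W$ and $W'$. The result is an open partition $\cQ$, locally finite in $D$.

By (\ref{decode}) we have $\cQ_{\nu_k}(p_k)\subset W_k$, so (\ref{pull}) gives $\cQ_{N_k+\nu_k}(x_k)\subset V_k$. Thus the cylinders form a neighborhood base at each point with an infinite orbit.

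A point of $\cQ_{|O|+1}(p_O)$ lies in $W'$, first returns to $W'$ at time $|O|$, and has the same word as $p_O$. It therefore equals $p_O$. If $x$ has a finite orbit, then $h^N(x)=p_O$ for some $N$ and $O$, and (\ref{emb}) gives $\cQ_{N+|O|+1}(x)=\{x\}$. Hence $\cQ$ is a generator.
\end{proof}

\section{Realizing the Dynamics}\label{deduction}

In this Section we assume Theorem \ref{D}. The models it provides satisfy
\begin{equation}\label{post}
P(f)=\psi\Big(\bigcup_{n\geq0}h^n(E)\Big).
\end{equation}
All the necessity statements in Theorems \ref{A}--\ref{C} follow from Proposition \ref{nec} and the fact that a rational map has finitely many critical values. We prove sufficiency.

\begin{proof}[Proof of Theorem \ref{A}]
Partition $D$ into relatively compact sets forming a locally finite family. Within each of them, number the points of every fiber of $h$ by $1,2,\dots$. By (a), finitely many numbers suffice in each set. Grouping points by their number gives a partition of $S$, locally finite in $D$, on whose pieces $h$ is injective. So (a$'$) holds for the discrete topology, in which every point is isolated. Proposition \ref{gen} gives a generator for that topology, and this is a separating partition.

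Apply Theorem \ref{D} with $E=S$ if $D\neq\Chat$. If $D=\Chat$, take for $E$ a finite set of at least three points whose orbits cover $S$. By (\ref{post}), $P(f)=\psi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{gen} gives a generator for the spherical topology. Apply Theorem \ref{D} with the same $E$ as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Remark \ref{elementary}, $S$ has an open partition $\cQ$, locally finite in $D$, whose pieces $Q$ are relatively compact in $D$ and satisfy $\diam Q<\inf_Q\kappa$. It is separating because $h$ is expansive. For $n\geq1$ its cylinders are compact and nested, so it is a generator.

Choose $E$ as in Theorem \ref{D} so that the union of its orbits is dense in $S$. We may assume that $\eps$ is small. By (\ref{post}), $P(f)$ is a dense subset of $\psi(S)$. By Notation \ref{small}, the continuous map $\psi:S\to D$ is proper, so $\psi(S)$ is closed in $D$.
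\end{proof}

\begin{rem}
The standing hypotheses of Theorems \ref{B} and \ref{C} cannot simply be omitted. The map $z\mapsto z/2$ on $\{0\}\cup\{2^{-n}:n\geq0\}$ satisfies (a$'$), (b) and (c). It has no expanding topological model, since an orbit converging to a repelling fixed point must land on it.

The map $z\mapsto z^2$ on the unit circle is expansive and has a dense orbit. Suppose it had a model as in Theorem \ref{C}. The two sides of the Jordan curve $\psi(S)$ would contain no singular value, so $f$ would be injective on each component of their preimages. However, $f$ is a local homeomorphism near $\psi(S)$ and covers this curve twice. A thin one-sided collar of the curve thus lies in one such component, and $f$ is not injective on it.
\end{rem}

\section{A Map on One Triangle}\label{model}

We begin the proof of Theorem \ref{D}. Fix distinct points $e_1,e_2,e_3\in E$, and put $E':=E\setminus\{e_1,e_2,e_3\}$.

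Tile $\C$ by unit equilateral triangles, and cut each tile along its medians into six right triangles. Map one of these conformally onto a half-plane, sending its corners to $0,1,\infty$, and extend by reflection. We obtain an elliptic function $J$ with critical values $0,1,\infty$, invariant under the orientation-preserving symmetries of the tiling. Let
\[ R(z):=\frac{z^3(2-z)}{2z-1}=1-\frac{(z-1)^3(z+1)}{2z-1}. \]
This map has degree $4$ and fixes $0,1,\infty$, each with local degree $3$. It thus has no other critical point, and every point of $\Chat$ has a preimage outside $\{0,1,\infty\}$. Let $A$ be the M\"obius map sending $0,1,\infty$ to $e_1,e_2,e_3$, and put
\[ b:=A\circ R\circ J. \]
The critical values of $b$ are $e_1,e_2,e_3$. Every point of $\Chat$, these three included, has a non-critical preimage under $b$.

\begin{lem}\label{local}
There are constants $0<\rho<1/4$ and $L<\infty$, and an equilateral triangle $T$ that is a union of tiles, such that $\inter T$ contains a critical point of $b$ over each $e_i$ and the following hold for every $w\in\Chat$.
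\begin{enumerate}
\item There is a holomorphic map $\iota_w:B(w,2\rho)\to\inter T$ with $b\circ\iota_w=\mathrm{id}$.
\item There is a Jordan domain $U_w$, with closure in $\inter T$, containing exactly one critical point $v$ of $b$. For $\xi\in B(w,\rho)$ there are orientation-preserving $L$-biLipschitz diffeomorphisms $\theta_{w,\xi}$ of $\Chat$ that send $b(v)$ to $\xi$ and equal the identity near $b(\partial U_w)$. Their Beltrami coefficients depend holomorphically on $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $w$, and ignore $T$ at first. A non-critical preimage of $w$ gives a branch of $b^{-1}$ near $w$ with bounded image.

Next take $a\in\{e_1,e_2,e_3\}$ and a Jordan domain $V$ containing $a$ and $w$ whose closure contains no other $e_i$. Let $v$ be a critical point over $a$, and let $U_w$ be the component of $b^{-1}(V)$ containing $v$. Since $b$ is elliptic and $a$ is its only critical value in $\overline V$, this is a bounded Jordan domain in which $v$ is the only critical point. Let $\theta$ be a diffeomorphism, compactly supported in $V$, with $\theta(a)=w$. In a holomorphic coordinate near $w$, follow $\theta$ by the map $z\mapsto z+(\xi-w)\chi(z)$, where $\chi$ is a smooth bump function with small support in $V$ and $\chi(w)=1$. For $\xi$ near $w$, these compositions have the properties in (2).

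We have now obtained both statements on some neighborhood of each $w$. Cover $\Chat$ by finitely many such neighborhoods, and choose $\rho$ so that each disc of radius $2\rho$ lies in one of them. Finally choose $L$ and $T$ large enough for these finitely many cases.
\end{proof}

\begin{notation}
We define $b_{w,\xi}:T\to\Chat$ to be $\theta_{w,\xi}\circ b$ on $U_w$ and $b$ elsewhere. This map is quasiregular and agrees with $b$ near $\partial T$. It has $\xi$ as a branch value, and its other branch values are among the $e_i$.
\end{notation}

\section{Refining a Triangulation}\label{refining}

Identify $\Chat$ conformally with the surface of a regular tetrahedron with unit edges. Cutting each face into four, $n$ times over, gives the equilateral triangles \emph{of level $n$}. For a compact set $\Lambda$, let $\Lambda^{[n]}$ be the set of points whose distance from $\Lambda$ in the flat metric is at most $4\cdot2^{-n}$. These compact sets decrease to $\Lambda$, so the spherical area of $\Lambda^{[n]}\setminus\Lambda$ tends to zero.

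\begin{definition}
A \emph{mesh} is a finite triangulation of the tetrahedron by Euclidean triangles, each contained in a face, with all angles at least $\pi/6$. It is \emph{$(\Lambda,n)$-regular} if it contains every triangle of level $n$ whose flat distance from $\Lambda$ is at most $3\cdot2^{-n}$.
\end{definition}

\begin{lem}\label{refine}
If $n'>n$, every $(\Lambda,n)$-regular mesh can be subdivided into a $(\Lambda,n')$-regular mesh. Only equilateral triangles contained in $\Lambda^{[n]}$ are subdivided, and all new non-equilateral triangles lie in $\Lambda^{[n]}\setminus\Lambda$.
\end{lem}

\begin{proof}
By induction we may take $n'=n+1$. Cut into four each triangle of level $n$ at distance at most $2\cdot2^{-n}$ from $\Lambda$. This produces every triangle of level $n+1$ at distance at most $3\cdot2^{-n-1}$.

An uncut triangle of level $n$ that shares an edge with a cut one is at distance at most $3\cdot2^{-n}$ from $\Lambda$. It therefore belongs to the mesh, and it lies in $\Lambda^{[n]}\setminus\Lambda$. Join its center to its vertices and to the new midpoints on its sides. All resulting angles are at least $\pi/6$.
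\end{proof}

\begin{rem}\label{glue}
For each triangle $G$ of a mesh, fix an orientation-preserving affine bijection $\alpha_G:G\to T$. The function $J$ is invariant under the rotations of $T$ and under the half-turns about the midpoints of its sides. Hence the maps $J\circ\alpha_G$ agree along edges, and so do the maps $b\circ\alpha_G$. The latter form a quasiregular map of $\Chat$, holomorphic in the equilateral triangles, whose dilatation is bounded independently of the mesh. Away from the vertices this map is locally $b$ composed with a homeomorphism, and it sends vertices into $\{e_1,e_2,e_3\}$. Its branch values are thus $e_1,e_2,e_3$.
\end{rem}

A quasiconformal homeomorphism of $\Chat$ is \emph{normalized} if it fixes $0,1,\infty$. We use the measurable Riemann mapping theorem with parameters \cite{AB}: if the Beltrami coefficient depends holomorphically on a parameter, then so does the value of the normalized solution at each point. We also need a standard estimate.

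\begin{lem}\label{stable}
Given $L'<\infty$ and $\eta>0$, there is $a>0$ with the following property. Two normalized $L'$-quasiconformal maps whose Beltrami coefficients agree outside a set of area less than $a$ are uniformly within $\eta$ of each other.
\end{lem}

\begin{proof}
Let $\Phi_n,\Psi_n$ be such pairs, with exceptional sets $Y_n$ of area tending to zero. Normalized $L'$-quasiconformal maps send sets of small area to sets of uniformly small area \cite{As}, so $\area\Phi_n(Y_n)\to0$. The maps $\Psi_n\circ\Phi_n^{-1}$ are normalized and uniformly quasiconformal, and their Beltrami coefficients tend to zero in measure. They therefore tend uniformly to the identity \cite{AB,LV}.
\end{proof}

\section{A Sequence of Fixpoints}\label{fixpoints}

We first fix the constants, in the order in which they depend on one another. We write $d_\infty$ for the supremum distance, both between tuples and between maps. Let
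\[ \cZ:=\prod_{s\in S}B(s,\rho),\qquad\cZ':=\prod_{s\in S}\overline{B(s,\rho/2)}. \]
The space $(\cZ',d_\infty)$ is complete. Choose $0<\delta_0<\rho/4$ so that:
\begin{itemize}
\item[$(\star)$] every holomorphic map from a finite product of discs of radius $\rho$ into a disc of radius $\delta_0$ is $\frac14$-Lipschitz on the product of the concentric closed discs of radius $\rho/2$.
\end{itemize}
The number of factors does not matter here. By the Schwarz--Pick lemma, the hyperbolic distance between two image points is at most the largest hyperbolic distance between corresponding coordinates.

Let $0<\delta<\delta_0/4$. Given a tuple $\zeta=(\zeta_s)_{s\in S}$ with $d(\zeta_s,s)\leq4\delta$ for all $s$, let $M_\zeta$ be the M\"obius map with $M_\zeta(e_i)=\zeta_{e_i}$ for $i=1,2,3$, and put
\[ \cN(\zeta):=\big(M_\zeta^{-1}(\zeta_s)\big)_{s\in S}. \]
A M\"obius map depends smoothly on the images of three points. We may therefore fix $\delta$ so small that, for all such $\zeta$, the map $M_\zeta$ is defined and
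\begin{equation}\label{normal}
M_\zeta\textrm{ is $2$-biLipschitz},\qquad d(\cN(\zeta)_s,s)<\delta_0\textrm{ for all }s,
\end{equation}
and so that $\cN$ is $C$-Lipschitz for some $C\geq1$.

Refine the given partition to a partition $\cQ$, still locally finite in $D$, whose pieces satisfy
\begin{equation}\label{fine}
\diam Q<\min\big(\delta,\tfrac12\inf\nolimits_Q\eps\big),\qquad\diam h(Q)<\delta_0.
\end{equation}
For this we use a locally finite cover of $D$ by small discs, and the $h$-preimage of a finite cover of $\Chat$ by small discs. The new partition is separating. If the old one was a generator, Remark \ref{elementary} lets us keep the pieces open, and then $\cQ$ is a generator too.

Pick a point $c_Q\in Q$ in each piece, and a point $c_e\in D$ for each $e\in E'$. We do this so that all these points are distinct and do not accumulate in $D$, which is possible since $E$ is countable, and finite when $D=\Chat$. We call these points \emph{sites}.

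Choose $r_m$ decreasing strictly to $0$ and avoiding the values of $r$ at the sites. Put $X_0:=\Chat$ and $X_m:=\{r\leq r_m\}$ for $m\geq1$. A site has \emph{rank} $m$ if it lies in $X_{m-1}\setminus X_m$, and we give $Q$ and $e$ the ranks of their sites. There are finitely many sites of each rank. If $D=\Chat$, then $X_1=\emptyset$ and the construction below does not change after its first stage.

Choose $\eta_m>0$ so small that the numbers $\tau_m:=2C\sum_{k\geq m}\eta_k$ satisfy $\tau_1\leq\delta$ and, for all $m\geq1$,
\begin{gather}
\overline{B(z,\tau_m)}\subset\inter X_m\quad\textrm{if $z\in X_{m+1}$ or $z$ is a site of rank $m+1$},\label{margin}\\
\tau_m<\tfrac14\inf\nolimits_Q\eps\quad\textrm{if $Q$ has rank $m$}.\label{accuracy}
\end{gather}
Let $a_m$ be given by Lemma \ref{stable} for $\eta_m$, where $L'$ bounds the dilatations of all the maps $b\circ\alpha_G$ and $b_{w,\xi}$.

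\begin{definition}\label{family}
Suppose we are given a mesh $\cG_m$ and distinct equilateral triangles $G_c\in\cG_m$, one for each site $c$ of rank at most $m$. For $\xi\in\cZ$, define $g_{m,\xi}:\Chat\to\Chat$ on each $G\in\cG_m$ by
\[ g_{m,\xi}:=\begin{cases}b_{e,\xi_e}\circ\alpha_G&\textrm{if $G=G_{c_e}$ with $e\in E'$ of rank at most $m$},\\ b\circ\alpha_G&\textrm{otherwise.}\end{cases} \]
Let $\Phi_{m,\xi}$ be the normalized quasiconformal map with the same Beltrami coefficient as $g_{m,\xi}$. For $Q$ of rank at most $m$, put
\[ \iota_Q:=\alpha_G^{-1}\circ\iota_{h(c_Q)},\qquad G=G_{c_Q}. \]
By (\ref{fine}), this map is defined on $B(h(s),\rho)$ for each $s\in Q$. For $s$ in any piece $Q$, put
\[ \zeta^m_s(\xi):=\begin{cases}\Phi_{m,\xi}\circ\iota_Q(\xi_{h(s)})&\textrm{if $Q$ has rank at most $m$},\\ c_Q&\textrm{otherwise.}\end{cases} \]
Finally, let $\Upsilon_m:=\cN\circ\zeta^m$. We check below that this is defined.
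\end{definition}

\begin{prop}\label{stages}
For $m\geq0$ there are data as in Definition \ref{family}, with $G_c$ independent of $m$, together with integers $n_m$, compact sets $\Lambda_m$, and fixpoints $\xi^m\in\cZ'$ of $\Upsilon_m$, such that the following hold. Write $\Phi_m:=\Phi_{m,\xi^m}$ and $\Lambda_m^+:=\Lambda_m^{[n_m]}$.
\begin{enumerate}
\item $\cG_m$ is $(\Lambda_m,n_m)$-regular, and $\area(\Lambda_m^+\setminus\Lambda_m)<a_{m+1}/2$. The triangles $G_c$ with $c$ of rank at most $m$ are disjoint from $\Lambda_m^+$.
\end{enumerate}
For $m\geq1$, moreover:
\begin{enumerate}
\setcounter{enumi}{1}
\item $\Lambda_m=\Phi_{m-1}^{-1}(X_m)$ and $\Lambda_m^+\subset\Lambda_{m-1}$. The mesh $\cG_m$ arises from $\cG_{m-1}$ by subdividing triangles contained in $\Lambda_{m-1}^+$.
\item $\Phi_{m-1}(G_c)\subset B(c,\eta_m)$ for each site $c$ of rank $m$.
\item $d_\infty(\Phi_{m,\xi},\Phi_{m-1,\xi})\leq\eta_m$ for all $\xi\in\cZ$, and $\xi\mapsto\Phi_{m,\xi}$ is $\frac14$-Lipschitz on $\cZ'$.
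\item $d_\infty(\xi^m,\xi^{m-1})\leq3C\eta_m$ and $d_\infty(\Phi_m,\Phi_{m-1})\leq2C\eta_m$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cG_0$ consist of the four faces, and let $n_0=0$ and $\Lambda_0=\Chat$. Then $\Phi_{0,\xi}$ is the identity and $\Upsilon_0$ is constant. We take its value as $\xi^0$.

Suppose that stage $m-1$ is complete. Put $\Lambda_m:=\Phi_{m-1}^{-1}(X_m)$, and put $x_c:=\Phi_{m-1}^{-1}(c)$ for each site $c$ of rank $m$. The points $x_c$ are distinct and lie outside $\Lambda_m$. They and $\Lambda_m$ lie in $\inter\Lambda_{m-1}$. This is trivial for $m=1$. For $m\geq2$ it follows from (\ref{margin}), since $d_\infty(\Phi_{m-1},\Phi_{m-2})\leq\tau_{m-1}$.

For $n_m>n_{m-1}$, Lemma \ref{refine} subdivides $\cG_{m-1}$ into a $(\Lambda_{m-1},n_m)$-regular mesh $\cG_m$, leaving the earlier triangles $G_c$ intact. For $c$ of rank $m$, let $G_c\in\cG_m$ be a triangle of level $n_m$ containing $x_c$. If $n_m$ is large enough, these triangles are distinct, their total area is less than $a_m/2$, and (1)--(3) hold.

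The Beltrami coefficients of $g_{m,\xi}$ and $g_{m-1,\xi}$ differ only on $\Lambda_{m-1}^+\setminus\Lambda_{m-1}$ and on the new triangles $G_c$. These sets have total area less than $a_m$, which proves the first part of (4). Summing over the stages, we get
\begin{equation}\label{close}
d_\infty(\Phi_{k,\xi},\mathrm{id})\leq\delta\qquad(k\leq m,\ \xi\in\cZ).
\end{equation}
For fixed $z$, the point $\Phi_{m,\xi}(z)$ is a holomorphic function of finitely many coordinates of $\xi$. So $(\star)$ gives the second part of (4).

Let $s\in Q$, where $Q$ has rank $k\leq m$, and let $x\in G_{c_Q}$. By (\ref{close}), (3) and (\ref{fine}),
\[ d(\Phi_{m,\xi}(x),s)\leq2\delta+d(\Phi_{k-1}(x),c_Q)+d(c_Q,s)\leq4\delta. \]
Hence $d(\zeta^m_s(\xi),s)\leq4\delta$ for all $s\in S$, and $\Upsilon_m$ is defined on $\cZ$. Its $s$-coordinate is a holomorphic function of finitely many coordinates of $\xi$, with values in $B(s,\delta_0)$ by (\ref{normal}). By $(\star)$, $\Upsilon_m$ is a $\frac14$-Lipschitz self-map of $\cZ'$. Let $\xi^m$ be its fixpoint.

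We compare $\zeta^m$ and $\zeta^{m-1}$ at the point $\xi^{m-1}$. Their coordinates differ by at most $\eta_m$ on pieces of rank less than $m$, by (4). They differ by at most $2\eta_m$ on pieces of rank $m$, by (3) and (4). They agree on all other pieces. Thus $d_\infty(\Upsilon_m(\xi^{m-1}),\xi^{m-1})\leq2C\eta_m$, and
\[ d_\infty(\xi^m,\xi^{m-1})\leq\tfrac43\cdot2C\eta_m\leq3C\eta_m. \]
By (4), it follows that $d_\infty(\Phi_m,\Phi_{m-1})\leq\eta_m+\frac34C\eta_m\leq2C\eta_m$. This proves (5).
\end{proof}

\section{Passing to the Limit}\label{limit}

By Proposition \ref{stages}(5), the tuples $\xi^m$ converge to some $\xi\in\cZ'$, and the maps $\Phi_m$ converge to a normalized quasiconformal map $\Phi$, with
\begin{equation}\label{tail}
d_\infty(\Phi,\Phi_{m-1})\leq\tau_m.
\end{equation}
By Proposition \ref{stages}(4), we also have $\Phi_{m,\xi}\to\Phi$. Put
\[ \Lambda:=\bigcap_m\Lambda_m=\bigcap_m\Lambda_m^+,\qquad\Omega:=\Chat\setminus\Lambda. \]

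\begin{lem}
We have $\Phi(\Omega)=D$.
\end{lem}

\begin{proof}
If $z\in\Lambda$, then $\Phi_{m-1}(z)\in X_m$ for all $m$, so $\Phi(z)\notin D$. Conversely, if $\Phi(z)\notin D$, then $\Phi(z)\in X_{m+1}$ for all $m$. By (\ref{tail}) and (\ref{margin}) we get $\Phi_{m-1}(z)\in X_m$, that is, $z\in\Lambda_m$.
\end{proof}

A triangle of $\cG_m$ that is not contained in $\Lambda_m^+$ is never subdivided. By regularity of $\cG_m$, it is also disjoint from $\Lambda_m$. The meshes therefore stabilize to a locally finite triangulation $\cG$ of $\Omega$, which contains all the $G_c$. Likewise, the maps $g_{m,\xi}$ stabilize on compact subsets of $\Omega$ to a quasiregular map $g:\Omega\to\Chat$.

\begin{prop}\label{singular}
The map $g\circ\Phi^{-1}:D\to\Chat$ is holomorphic and has no asymptotic values. Its critical values are $e_1,e_2,e_3$ and the points $\xi_e$, $e\in E'$.
\end{prop}

\begin{proof}
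The map is the locally uniform limit on $D$ of the rational maps $g_{m,\xi}\circ\Phi_{m,\xi}^{-1}$, so it is holomorphic. Its critical values are the branch values of $g$, and these are as stated by Lemma \ref{local} and Remark \ref{glue}.

Let $\beta:\Omega\to\Chat$ equal $J\circ\alpha_G$ on each $G\in\cG$, and put $g_*:=A\circ R\circ\beta$. Suppose that a curve $\gamma:[0,\infty)\to\Omega$ tends to $\partial\Omega$ and that $g\circ\gamma(t)$ converges.

We first show that $g_*\circ\gamma(t)$ converges. The maps $g$ and $g_*$ differ only on disjoint domains $U$ that are relatively compact in $\Omega$. On each $\overline U$ we have $g=\theta\circ g_*$ with $\theta$ an $L$-biLipschitz map, and $g=g_*$ on $\partial U$. If $\gamma(t)\in U$, let $t'>t$ be the next time at which $\gamma$ meets $\partial U$. Then
\[ d\big(g_*(\gamma(t)),g(\gamma(t'))\big)=d\big(g_*(\gamma(t)),g_*(\gamma(t'))\big)\leq L\,d\big(g(\gamma(t)),g(\gamma(t'))\big), \]
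and the right side tends to zero as $t\to\infty$. So $g_*\circ\gamma$ has the same limit as $g\circ\gamma$.

The cluster set of $\beta\circ\gamma$ is now connected and finite, hence a single point $u$. For $a\in\{0,1,\infty\}$, let $I_a$ be the closed arc of $\mathbb{R}\cup\{\infty\}$ that joins the other two points and avoids $a$. Choose $a$ with $u\notin I_a$. Eventually $\gamma$ stays in one component of $\beta^{-1}(\Chat\setminus I_a)$. The preimages of the two half-planes form a locally finite triangulation of $\Omega$, and these components are the open stars of its vertices over $a$. They are relatively compact in $\Omega$, which contradicts the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For each piece $Q$ put $\sigma_Q:=\Phi\circ\iota_Q$, and define
\[ \psi(s):=\sigma_Q(\xi_{h(s)})\in\Phi(\inter G_{c_Q})\subset D\qquad(s\in Q). \]
Then $\zeta^m_s(\xi^m)\to\psi(s)$ for each $s$. Let $M$ be the M\"obius map with $M(e_i)=\psi(e_i)$. Letting $m\to\infty$ in the equation $\Upsilon_m(\xi^m)=\xi^m$ and in (\ref{normal}), we find that $M$ is $2$-biLipschitz and that
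\begin{equation}\label{fixed}
\psi(s)=M(\xi_s),\qquad d(\xi_s,s)\leq\delta_0\qquad(s\in S).
\end{equation}
Define
\[ f:=M\circ g\circ\Phi^{-1}:D\to\Chat. \]
By Proposition \ref{singular} and (\ref{fixed}), $f$ has no asymptotic values and $S(f)=\psi(E)$. Since $g\circ\iota_Q$ is the identity, we have $f\circ\sigma_Q=M$. Therefore
\[ f(\psi(s))=M(\xi_{h(s)})=\psi(h(s)). \]

If $Q$ has rank $m$, then (\ref{tail}) and Proposition \ref{stages}(3) show that $\sigma_Q$ takes values in $B(c_Q,2\tau_m)$. With (\ref{fine}) and (\ref{accuracy}), this gives $d(\psi(s),s)<\eps(s)$ for $s\in Q$.

If $\psi(s)=\psi(t)$, then $\psi(h^j(s))=\psi(h^j(t))$ for all $j$. The open sets $\Phi(\inter G_{c_Q})$ are disjoint, so $h^j(s)$ and $h^j(t)$ always lie in the same piece. Since $\cQ$ is separating, $s=t$. Thus $(f,\psi)$ is an $\eps$-model.

Let $s,t\in Q$. The map $\sigma_Q$ is holomorphic, being a continuous inverse branch of $g\circ\Phi^{-1}$, and it sends $B(h(s),\rho)$ into $B(c_Q,\delta_0)$. By (\ref{fine}) and (\ref{fixed}), both $\xi_{h(s)}$ and $\xi_{h(t)}$ lie in $B(h(s),\rho/2)$, where $\sigma_Q$ is $\frac14$-Lipschitz by $(\star)$. As $f\circ\sigma_Q=M$ is $2$-biLipschitz, we conclude that
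\begin{equation}\label{contract}
\|f'(\psi(s))\|\geq2,\qquad d(\psi(s),\psi(t))\leq\tfrac12\,d\big(\psi(h(s)),\psi(h(t))\big).
\end{equation}
In particular the model is expanding.

Finally, suppose that $\cQ$ is a generator. By (\ref{contract}), the set $\psi(\cQ_n(s))$ has diameter at most $2^{-n}\diam\Chat$. Since cylinders are open, $\psi$ is continuous. Conversely, suppose $\psi(t_k)\to\psi(s)$. By continuity of $f$, we have $\psi(h^j(t_k))\to\psi(h^j(s))$ for each $j$. The limit lies in one of the disjoint open sets $\Phi(\inter G_{c_Q})$, so $h^j(t_k)$ and $h^j(s)$ are in the same piece for large $k$. Hence, for each $n$, we have $t_k\in\cQ_n(s)$ for large $k$. This means that $t_k\to s$, and the model is topological.
\end{proof}

\end{document}
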